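\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}

\title{All rectangles are 2-Ramsey in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ge, Shu, and Xu proved that every rectangle has the canonical Ramsey property, and asked how small the dimension can be made. For two colors this question goes back to the first paper on Euclidean Ramsey theory. The plane is not enough in general, while T\'oth showed in 1996 that five dimensions suffice for every rectangle, and Cantwell showed that four suffice for the square.

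We prove that every two-coloring of \(\E^3\) contains a monochromatic congruent copy of every rectangle, whatever its aspect ratio. The dimension is best possible, and no regularity of the coloring is assumed. The proof reduces the problem to measurable colorings, and then uses two boundary points to produce a circle whose colors are reversed by an irrational rotation.
\end{abstract}

\section{Introduction}

Euclidean Ramsey theory was founded by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}. For a finite configuration \(X\), write
\[
\E^n\overset{r}{\rightarrow}X
\]
if every \(r\)-coloring of \(\E^n\) contains a monochromatic congruent copy of \(X\). The configuration is \emph{Ramsey} if for each \(r\) this holds in some dimension. The two basic problems are to identify the Ramsey configurations and to find the dimensions they need. An algebraic answer to the first has recently been announced~\cite{OAIclass}. The second is open even for very small configurations.

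Mao, Ozeki, and Wang~\cite{MOW} introduced the relation \(\E^n\overset{r}{\rightarrow}(X;X)_{\mathrm{GR}}\), in which a rainbow copy of \(X\) is also accepted. If one dimension \(n_0(X)\) works for all \(r\), then \(X\) has the \emph{canonical Ramsey property}. This was proved for squares by Cheng and Xu~\cite{CX}, for hypercubes by Geh\'er, Sagdeev, and T\'oth~\cite{GST}, and for all rectangles by Ge, Shu, and Xu~\cite{GSX}. Sagdeev~\cite{Sagdeev} has since extended it to every Ramsey configuration. Here too, what remains is the dimension, and Ge, Shu, and Xu raised the problem of optimizing it for rectangles.

Two colors cannot produce a rainbow rectangle, so the first case of their problem is a classical one: in which dimension does every two-coloring contain a monochromatic copy of a given rectangle? For the square, \cite{EGMRSS} shows that six dimensions suffice and that two do not. Cantwell~\cite{Cantwell} lowered six to four, and T\'oth~\cite{Toth} proved that five dimensions suffice for every rectangle. The three-dimensional problem is discussed in~\cite{GG}. The closest result that we know of is due to Hoff, Hu, and Liu~\cite{HHL}: every two-coloring of \(\E^3\) contains a monochromatic unit square or a monochromatic tetrahedron with the same six distances.

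We settle the three-dimensional problem for all rectangles.

\begin{theorem}\label{thm:main}
For every rectangle \(T\),
\[
\E^3\overset{2}{\rightarrow}T.
\]
\end{theorem}

The theorem is false with \(\E^2\) in place of \(\E^3\). Its proof has two halves. We first replace an arbitrary coloring by a measurable one. This uses a rigidity theorem from OpenAI's work on the chromatic number of the plane~\cite{OAI}, where a transfer of this kind is proved for proper colorings. Koshelev, Kupavskii, and Voronov~\cite{KKV} used the same theorem for a transfer in three-space, and averaging about successive axes appears in~\cite{HHL}. Our setting requires two additions, since the forbidden configuration has four points and its aspect ratio may be transcendental.

In the second half we use the density point method of Falconer~\cite{Falconer} twice, first in space and then on a sphere. This gives two points that can each play either color. Revolving a prism or an octahedron about the line through them forces two circles of opposite constant colors. These in turn force a third circle on which a fixed rotation reverses the colors. A \(2\)-adic argument shows that, for every aspect ratio, the relevant angles can be made irrational, which is incompatible with measurability.

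\section{The Proof}

We fix the following notation.

\begin{itemize}
\item \(T\) is the vertex set of a rectangle with sides \(a\le b\). We put \(d=\sqrt{a^2+b^2}\) and \(k=a^2/b^2\). A \emph{copy} is a congruent copy. Since \(T\) is planar, every copy in \(\E^3\) is its image under a \emph{motion}, that is, an orientation-preserving isometry.

\item The colors are \(\pm1\). A coloring is \emph{\(T\)-free} if it has no monochromatic copy of \(T\). A segment is identified with its two endpoints.

\item \(F\) is the field of real numbers algebraic over \(\mathbb{Q}(a,b)\). It is countable and real closed. We put \(E=F(i)\supseteq\Qb\) and \(K=\{u\in E:|u|=1\}\). Every \(z\in E\) with \(|z|\le2\) is a sum of two elements of \(K\).

\item For a countable abelian group \(A\), the compact group of all its characters is \(\widehat A\). Continuity of a function on \(\Qb\), \(E\) or \(F^3\) refers to the Euclidean topology.

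\item \(S_R\) is the sphere of radius \(R\) about the origin. The set of rotations through an angle less than \(\varepsilon\) is \(U_\varepsilon\subseteq\SO(3)\). Its Haar measure has order \(\varepsilon^3\).

\item An angle is \emph{irrational} if it is not in \(\pi\mathbb{Q}\). A measurable function on a circle that is almost everywhere invariant under an irrational rotation is almost everywhere constant.
\end{itemize}

Apart from textbook facts, we use one external result.

\begin{theorem}[{\cite[Theorem 2.3]{OAI}}]\label{thm:rigid}
Let \(\nu\) be a Borel probability measure on the character group of the additive group \(\Qb\). Suppose that \(\nu\) is invariant under \(\chi\mapsto\chi(u\,\cdot)\) for every \(u\in\Qb\) with \(|u|=1\), and that the continuous characters form a \(\nu\)-null set. Then \(\nu\) is Haar measure. In particular, \(\int\chi(1)\,d\nu=0\).
\end{theorem}

We also need two observations whose planar versions go back to Falconer's argument~\cite{Falconer}.

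\begin{lemma}\label{lem:falconer}\leavevmode
\begin{enumerate}[(i)]
\item Consider a Borel two-coloring of \(\E^3\), or of a sphere, in which both classes have positive measure. The points at which neither class has density one form a nonempty Borel null set.
\item Let \(\Lambda\) be a Markov kernel on \(\E^3\), or on a finite union of spheres, such that every two-step distribution \(\Lambda^2(x,\cdot)\) is absolutely continuous. Then each nonempty Borel null set \(N\) contains a point \(x\) with \(\Lambda(x,N)=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set is Borel, and it is null by the Lebesgue density theorem. Take a connected open set in which both classes have positive measure. Sliding a small ball along a path between density points of the two classes, we find inside it an arbitrarily small closed ball that is evenly divided between them. Repeating this in the interior gives nested evenly divided balls whose radii tend to zero. Both classes have positive upper density at their common point.

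(ii) Otherwise \(\Lambda^2(x,N)\ge\int_N\Lambda(y,N)\,\Lambda(x,dy)>0\) for \(x\in N\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(\E^3\) has a \(T\)-free two-coloring. Steps 1 and 2 produce a measurable coloring that is \(T\)-free almost everywhere. Step 3 constructs a finite configuration, which Step 4 uses to exclude such a coloring.

\medskip\noindent\textbf{Step 1: a random coloring with regular correlations.}
We first extend the conclusion of Theorem~\ref{thm:rigid} from \(\Qb\) to \(E\).

\begin{lemma}\label{lem:field}
Let \(\nu\) be a finite \(K\)-invariant Borel measure on \(\widehat E\). There is a Borel set \(C\subseteq\widehat E\), invariant under \(K\) up to null sets, such that \(z\mapsto\int_C\chi(z)\,d\nu\) is continuous at \(0\) and
\[
\int_{\widehat E\setminus C}\chi(z)\,d\nu=0\qquad\text{for all }z\in E\setminus\{0\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
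We may assume that \(\nu\) is a probability measure. For \(z\in E\), let \(C_z\) be the Borel set of characters \(\chi\) for which \(t\mapsto\chi(tz)\) is continuous on \(\Qb\). For each \(\chi\), the set \(W(\chi)=\{z:\chi\in C_z\}\) is a \(\Qb\)-linear subspace of \(E\). Put \(\dist(y,z)=\nu(C_y\triangle C_z)\). For \(u\in K\) we have \(\nu(C_{uz})=\nu(C_z)\) and \(\dist(uy,uz)=\dist(y,z)\). The main point is to show that \(\dist\) vanishes on pairs of nonzero elements.

Fix \(\varepsilon>0\), and choose \(z\ne0\) with \(\nu(C_z)>\sup_{y\ne0}\nu(C_y)-\varepsilon\). Then
\begin{equation}\label{eq:max}
\dist(y,z)\le2\nu(C_z\setminus C_y)+\varepsilon\qquad(y\ne0).
\end{equation}
We claim that \(\dist(z,uz)\le6\varepsilon\) for every \(u\in K\). If \(u\) is algebraic then \(C_{uz}=C_z\), so let \(u\) be transcendental. Given \(\beta_1,\dots,\beta_n\in\Qb\), define
\[
P_j(X)=1-\overline{\beta_j}X,\qquad Q_j(X)=X-\beta_j,\qquad B_j=P_j(u)/Q_j(u)\in K.
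\]
Write the six products \(B_iB_j\), where \(i\in\{1,2\}\) and \(j\in\{3,4,5\}\), over the common denominator \(Q_1\cdots Q_5\). Their numerators have degree at most five. The determinant of their coefficients is a polynomial that is homogeneous in each \(P_j\) and in each \(Q_j\). It is not identically zero, because substituting
\[
(P_j,Q_j)_{j=1}^5=(X,1),\ (1,X),\ (1,X),\ (X-1,1),\ (X,X+1)
\]
gives the linearly independent numerators
\[
X+1,\quad X^3-X,\quad X^2,\quad X^3+X^2,\quad X^5-X^3,\quad X^4.
\]
By homogeneity, the determinant is a nonzero polynomial in the variables \(\beta_j,\overline{\beta_j}\). We may therefore choose \(\beta_1,\dots,\beta_n\) so that it is nonzero for every ordered choice of five distinct indices. The \(\Qb\)-span of the corresponding six products then contains \(1\), and contains \(1/(u-\beta_j)\) for each of the five indices \(j\).

For a character \(\chi\), form a graph on \(\{1,\dots,n\}\) by joining \(i\) and \(j\) when \(zB_iB_j\in W(\chi)\). Each edge is present with probability \(\nu(C_z)\). Call \(j\) \emph{good} if both \(z\) and \(z/(u-\beta_j)\) lie in \(W(\chi)\). All five vertices of any \(K_{2,3}\) in this graph are good. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, only \(O(n^{3/2})\) edges have an endpoint that is not good. Taking expectations gives
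\[
\binom n2\nu(C_z)\le\frac{n-1}{2}\sum_{j=1}^n\nu(j\text{ is good})+O(n^{3/2}).
\]
For large \(n\), some \(y=z/(u-\beta_j)\) thus satisfies \(\nu(C_z\setminus C_y)\le\varepsilon\). Since \(uy=z+\beta_jy\), also \(\nu(C_z\setminus C_{uy})\le\varepsilon\). Now~\eqref{eq:max} gives
\[
\dist(z,uz)\le\dist(z,uy)+\dist(uy,uz)=\dist(z,uy)+\dist(y,z)\le6\varepsilon,
\]
as claimed.

Every nonzero \(w\in E\) has the form \(Nz(u_1+u_2)\), with \(N\) a positive integer and \(u_1,u_2\in K\). Hence \(\nu(C_z\setminus C_w)\le12\varepsilon\) and \(\dist(z,w)\le25\varepsilon\). It follows that \(\dist(1,w)\le50\varepsilon\). As \(\varepsilon\) was arbitrary, \(C:=C_1\) agrees with every \(C_w\), \(w\ne0\), up to a null set. In particular, it is \(K\)-invariant up to null sets.

For \(w\ne0\), restrict \(\nu\) to the complement of \(C_w\) and push it forward by \(\chi\mapsto\chi(w\,\cdot)|_{\Qb}\). By Theorem~\ref{thm:rigid} the result is a multiple of Haar measure, so \(\int_{\widehat E\setminus C}\chi(w)\,d\nu=0\). Finally, if \(|w|\le2/N\), then writing \(w=(u_1+u_2)/N\) yields
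\[
\int_C|\chi(w)-1|\,d\nu\le2\int_C|\chi(1/N)-1|\,d\nu.
\]
The right side tends to zero as \(N\to\infty\), by dominated convergence.
\end{proof}

Let \(\Omega\) be the nonempty compact space of \(T\)-free colorings \(s\colon F^3\to\{\pm1\}\). The group \(\SO(3,F)\) is not amenable, so we cannot average over all rotations. Three averages about coordinate axes will suffice.

\begin{lemma}\label{lem:cov}
There is a translation-invariant probability measure on \(\Omega\) such that
\[
\Ex[s(0)s(x)]=\psi(x)+\gamma\one_{\{0\}}(x)\qquad(x\in F^3),
\]
where \(\psi\) is uniformly continuous and \(\gamma\ge0\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let \(\Phi\) be the set of functions \(x\mapsto\Ex[s(0)s(x)]\) arising from translation-invariant probability measures on \(\Omega\). It is nonempty since \(F^3\) is abelian. It is also convex, compact under pointwise convergence, and invariant under \(\SO(3,F)\). Its members are positive definite.

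By Bochner's theorem, any positive definite \(\varphi\) on \(F^3\) has the form \(\varphi(x)=\int\chi(x)\,d\nu\) for a unique finite measure \(\nu\). The quantity
\[
\|\chi(x)-1\|_{L^2(\nu)}=\sqrt{2\operatorname{Re}(\varphi(0)-\varphi(x))}
\]
is subadditive in \(x\) and monotone in \(\nu\). Hence continuity at \(0\) along a subspace passes to positive definite summands of \(\varphi\), and continuity at \(0\) along two complementary subspaces implies uniform continuity.

For \(j=1,2\), let \(L_j\) be the \(j\)th coordinate axis, and let \(K_j\cong K\) be the group of rotations of \(F^3\) about it. Let \(M_j\varphi(x)\) be the value of a fixed invariant mean of \(K_j\) on the function \(g\mapsto\varphi(gx)\). The linear operator \(M_j\) preserves \(\Phi\), positive definiteness, continuity at \(0\), and the values on \(L_j\). If \(\varphi\) is supported on the other axis \(L_{3-j}\), then \(M_j\varphi=\varphi(0)\one_{\{0\}}\), since for \(x\ne0\) at most two rotations \(g\in K_j\) take \(x\) into that axis.

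Every \(K_j\)-invariant positive definite \(\varphi\) splits into positive definite functions
\begin{equation}\label{eq:split}
\varphi=\varphi'+\varphi'',\qquad
\varphi'\text{ continuous at \(0\) along }L_j^\perp,\qquad
\varphi''\text{ supported on }L_j.
\end{equation}
To see this, identify \(L_j^\perp\) with \(E\) and apply Lemma~\ref{lem:field} to the corresponding marginal of \(\nu\). Split \(\nu=\nu'+\nu''\) according to whether or not \(\chi|_{L_j^\perp}\) lies in \(C\). Then \(\varphi'\) has the stated continuity, while \(\varphi''\) is \(K_j\)-invariant and vanishes on \(L_j^\perp\setminus\{0\}\). For \(x\notin L_j\), the infinitely many functions \(\chi\mapsto\chi(gx)\), \(g\in K_j\), are therefore orthogonal in \(L^2(\nu'')\). They have equal norms and the same integral \(\varphi''(x)\), which must be zero by Bessel's inequality.

Now take any \(\varphi_0\in\Phi\). Use~\eqref{eq:split} to write \(M_1\varphi_0=\varphi_1'+\varphi_1''\) and then \(M_2\varphi_1'=\varphi_2'+\varphi_2''\). Since \(L_2\subseteq L_1^\perp\), the function \(M_2\varphi_1'\) is continuous at \(0\) along \(L_2\), and hence so is \(\varphi_2'\). Thus \(\varphi_2'\) is uniformly continuous. In the decomposition
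\[
M_1M_2M_1\varphi_0=M_1\varphi_2'+M_1\varphi_2''+M_1M_2\varphi_1''
\]
of a member of \(\Phi\), the first term is uniformly continuous and the other two are nonnegative multiples of \(\one_{\{0\}}\).
\end{proof}

\medskip\noindent\textbf{Step 2: passing to a measurable coloring.}
We color each point by the local majority of the random coloring. The difficulty is to handle ties.

\begin{lemma}\label{lem:transfer}
There is a Borel coloring \(\sigma\colon\E^3\to\{\pm1\}\) such that \(gT\) is not monochromatic for Haar-almost every motion \(g\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Equip \(\Omega\) with the measure of Lemma~\ref{lem:cov}. Translations act on \(L^2(\Omega)\) by unitary operators \(\tau_x\), with \(\tau_xs(0)=s(x)\). Call \(H\in L^2(\Omega)\) \emph{continuous} if \(\|\tau_xH-H\|_2\to0\) as \(x\to0\), and call an event continuous if its indicator is. Continuity is preserved by translations, Lipschitz functions, products of bounded variables, and \(L^2\) limits. In particular, if a real variable \(H\) is continuous, then so are the events \(\{H\ge0\}\), \(\{H\le0\}\) and \(\{H=0\}\).

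Choose distinct \(t_n\in F^3\) tending to \(0\), and put \(m_N=N^{-1}\sum_{n\le N}s(t_n)\). By Lemma~\ref{lem:cov}, \(\Ex[m_Nm_{N'}]\to\psi(0)\) as \(N,N'\to\infty\). Thus \(m_N\) converges in \(L^2\) to a variable \(m(0)\) with values in \([-1,1]\). Put \(m(x)=\tau_xm(0)\). The same lemma gives
\[
\Ex[m(x)s(y)]=\Ex[m(x)m(y)]=\psi(y-x).
\]
Consequently each \(m(x)\) is continuous, and the bounded variables \(\xi(x)=s(x)-m(x)\) are pairwise orthogonal. They therefore tend weakly to zero along any sequence of distinct points. Also \(\xi(0)\) is orthogonal to every continuous \(H\), since \(\Ex[\xi(0)H]=\Ex[\xi(t_n)\tau_{t_n}H]\to0\).

Given a finite set \(X\subseteq F^3\), choose distinct rotations \(g_n\in\SO(3,F)\) tending to the identity, about an axis parallel to no segment of \(X\). For distinct \(x,y\in X\) and every continuous event \(Z\), we claim that
\begin{equation}\label{eq:pair}
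\Ex[\one_Z\,s(g_nx)s(g_ny)]\longrightarrow\Ex[\one_Z\,m(x)m(y)].
\end{equation}
Indeed, translate the left side by \(-g_nx\). The translates of \(\one_Z\) converge in norm to \(H=\tau_{-x}\one_Z\). The points \(g_n(y-x)\) are distinct, so \(s(g_n(y-x))\) converges weakly to \(m(y-x)\). The limit is therefore \(\Ex[Hs(0)m(y-x)]=\Ex[Hm(0)m(y-x)]\), as required.

Four signs that are not all equal satisfy \(1+s_1s_2s_3s_4=-\sum_{i<j}s_is_j\). For each copy \(\{x_1,\dots,x_4\}\subseteq X\) of \(T\), it follows that
\begin{equation}\label{eq:four}
2\,\Pb\Bigl(Z\cap\Bigl\{\prod_{i=1}^4s(g_nx_i)=1\Bigr\}\Bigr)\longrightarrow-\Ex\Bigl[\one_Z\sum_{i<j}m(x_i)m(x_j)\Bigr].
\end{equation}

We now show that, almost surely, \(m\) takes both a positive and a negative value on any given copy of \(T\) in \(F^3\). Suppose instead that its four values are all nonnegative, or all nonpositive, with positive probability. Apply~\eqref{eq:four} to this event. The products \(m(x_i)m(x_j)\) are nonnegative there, so they all vanish almost surely on it. Hence \(m\) vanishes at three specified vertices with positive probability. After a translation, the copy is \(T_0=\{0,u,v,u+v\}\) and
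\begin{equation}\label{eq:zero}
\Pb\bigl(m(0)=m(u)=m(v)=0\bigr)>0.
\end{equation}

We need the following geometric fact: there are \(48\) copies of \(T\) in \(F^3\), all arbitrarily close to \(T_0\), whose symmetric difference consists of two distinct points arbitrarily close to \(0\). Work in the group algebra of \(F^3\) over \(\mathbb{Z}/2\mathbb{Z}\), with basis elements \([x]\), and put \(D_t=[0]+[t]\). The rectangle with corner \(x\) and sides \(u',v'\) is \([x]D_{u'}D_{v'}\).

Every sufficiently short \(t\in F^3\) perpendicular to \(u\) can be written as \(t=v_1-v_2+v_3-v_4\), where the \(v_i\in F^3\) are perpendicular to \(u\), have length \(|v|\), and lie in a prescribed neighborhood of \(v\). To obtain them, fix nonparallel \(v_2,v_4\) and intersect two circles. Then
\[
D_t=D_{v_1}+[v_1-v_2](D_{v_2}+D_{v_3})+[t]D_{v_4},
\]
so \(D_tD_u\) is a sum of four copies of \(T\) close to \(T_0\). Let \(t\ne0\). Rotating about \(t\) gives the same conclusion for \(D_tD_{u'}\) whenever \(u'\in F^3\) is perpendicular to \(t\), has length \(|u|\), and is close to \(u\). In the same way, every sufficiently short \(t'\perp t\) is an alternating sum of four such vectors \(u'\), with a length threshold independent of \(t\). Hence \(D_tD_{t'}\) is a sum of \(16\) copies of \(T\) close to \(T_0\). Finally, take short orthogonal vectors \(e,f\in F^3\cap u^\perp\) of equal positive length. The identity
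\[
[2e]+[2f]=([e]+[f])D_eD_f+[f]D_{e+f}D_{e-f}
\]
proves the fact.

Let \(X\) be the union of these \(48\) copies. Let \(Z\) be the continuous event that \(m\) vanishes at \(2e\), at \(2f\), and at the three vertices of each copy that correspond to \(0,u,v\). This involves at most \(146\) points. By~\eqref{eq:zero} and the continuity of \(\{m(0)=0\}\), we have \(\Pb(Z)>0\) once the copies are close enough to \(T_0\).

For each of the \(48\) copies, the right side of~\eqref{eq:four} is zero. So, conditionally on \(Z\) and with probability tending to one, the product of the colors on each of their images under \(g_n\) is \(-1\). Multiplying these \(48\) products gives \(s(2g_ne)s(2g_nf)=1\). Thus \(\Ex[\one_Zs(2g_ne)s(2g_nf)]\to\Pb(Z)>0\), whereas the limit is zero by~\eqref{eq:pair}. This contradiction shows that \(m\) takes both signs on every copy of \(T\) in \(F^3\), almost surely.

Set \(\sigma(x)=1\) if \(m(x)\ge0\), and \(\sigma(x)=-1\) otherwise. The map \(x\mapsto\sigma(x)\in L^2(\Omega)\) is uniformly continuous on \(F^3\). It extends continuously to \(\E^3\), and the extension has a jointly Borel version with values in \(\{\pm1\}\). Copies of \(T\) in \(F^3\) are dense among all copies, so every copy in \(\E^3\) is monochromatic under \(\sigma\) with probability zero. By Fubini's theorem, almost every sample of \(\sigma\) has the required property.
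\end{proof}

\medskip\noindent\textbf{Step 3: a configuration with irrational angles.}
A \emph{triad} is a labeled triple of segments \(xx',yy',zz'\) of one of two kinds.
\begin{itemize}
\item In a \emph{prism}, \(xyz\) is an equilateral triangle of side \(b\), and \(x'y'z'\) is its translate by a perpendicular vector of length \(a\). We put \((p,q,\ell)=(b,d,a)\).
\item In an \emph{octahedron}, \(xyz\) is an equilateral triangle of side \(a\) on a sphere of diameter \(d\), and \(x',y',z'\) are the antipodes of its vertices. This is possible because \(a/\sqrt3<d/2\). We put \((p,q,\ell)=(a,b,d)\).
\end{itemize}
In both cases any two of the three segments form a copy of \(T\), and each segment has length \(\ell\). Endpoints of different segments are at distance \(q\) if exactly one of them is primed, and at distance \(p\) otherwise.

Place \(x\) at the origin and choose a \emph{pivot} \(w\in\{y,y'\}\). As the triad revolves about the axis through \(0\) and \(w\), the points \(z\) and \(z'\) trace circles \(\Gamma\) and \(\Gamma'\). Let \(\alpha\) be the angle between the projections of \(z\) and \(z'\) onto \(w^\perp\).

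\begin{lemma}\label{lem:angles}
One can choose the kind of triad so that \(p<q\) and the following hold for both pivots.
\begin{enumerate}[(i)]
\item The angle \(\alpha\) is irrational.
\item There is a circle \(\Gamma''\) about the same axis, in a plane that misses the origin, and there are chords \(I,I',J\) of \(\Gamma,\Gamma',\Gamma''\), respectively, such that \(I\cup J\) and \(I'\cup J\) are copies of \(T\) and the central angle \(2\delta\) of \(J\) is irrational.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:angles}]
Extend the \(2\)-adic valuation of \(\mathbb{Q}\) to a real-valued valuation \(\val\) on \(\mathbb{C}\), with \(\val(2)=1\). If \(\theta\in\pi\mathbb{Q}\) is not an integer multiple of \(\pi/2\), then
\begin{equation}\label{eq:test}
\val(1+\cot^2\theta)\ge1\qquad\text{and}\qquad\val(1+\tan^2\theta)\ge1.
\end{equation}
Indeed, \(\zeta=e^{2i\theta}\) is a root of unity other than \(\pm1\), so some power \(\zeta^j\) is either \(i\) or a nontrivial root of unity of odd order. Since \(1-\zeta\) divides \(1-\zeta^j\) in the algebraic integers, \(\val(1-\zeta)\le1/2\). The first inequality now follows from \(1+\cot^2\theta=4/((1-\zeta)(1-\zeta^{-1}))\), and the second follows by replacing \(\theta\) with \(\pi/2-\theta\).

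Choose the prism if \(\val(k)>-1\), and the octahedron if \(\val(k)\le-1\). In the latter case \(k\ne1\), so \(p<q\) in both cases. Take coordinates in which the pivot is on the positive third axis. The heights \(t,t'\) and radii \(\rho,\rho'\) of \(\Gamma,\Gamma'\) are given by
\begin{align*}
w=y:&\qquad t=t'=\frac p2,\qquad\rho^2=\frac{3p^2}{4},\qquad\rho'^2=q^2-\frac{p^2}{4};\\
w=y':&\qquad t=q-t'=\frac{p^2}{2q},\qquad\rho^2=\rho'^2=p^2-\frac{p^4}{4q^2}.
\end{align*}
The angle \(\alpha\) is determined by \(\ell^2=(t-t')^2+\rho^2+\rho'^2-2\rho\rho'\cos\alpha\).

The three chords will have a common length \(c\). Take \(c=b\) if the triad is a prism, the pivot is \(y\), and \(\val(1+k)\ge1\). Take \(c=a\) in all other cases. Let \(\bar c\) be the other side length of \(T\), and write \(\langle h,t\rangle\) for the segment with endpoints \((h,\pm c/2,t)\). Two such segments form a copy of \(T\) when their midpoints are at distance \(\bar c\). Define the positive numbers
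\[
h=\sqrt{\rho^2-c^2/4},\qquad h'=\sqrt{\rho'^2-c^2/4}.
\]

For \(w=y\), take \(I=\langle h,t\rangle\) and \(I'=\langle h',t\rangle\). Since \(0<h'-h\le\sqrt{q^2-p^2}\le\bar c\), there is a suitable segment \(J=\langle(h+h')/2,t''\rangle\) with \(t''>t\). Let \(\Gamma''\) be the circle traced by its endpoints. Then \(\cot\delta=(h+h')/c\). For the prism with \(c=a\), the relation \(h'^2-h^2=a^2\) gives \(\cot2\delta=h/a\). In the remaining cases \(c=p\), and
\begin{equation}\label{eq:omega}
1+\cot^2\delta=\kappa+1+\omega,\qquad\text{where }\kappa=q^2/p^2\text{ and }\omega=\sqrt{2\kappa-1}.
\end{equation}

For \(w=y'\), take \(I=\langle h,t\rangle\) and \(I'=\langle-h,t'\rangle\). The squared distance between their midpoints is \(\lambda=q^2+2p^2-a^2\). This is \(3b^2\) for the prism and \(d^2\) for the octahedron, so \(\lambda<4b^2\). There are thus two suitable segments \(J\), and their heights have mean \(q/2\). Take the higher one, and let \(\Gamma''\) be the circle traced by its endpoints. Its midpoint is at distance \((t'-t)\sqrt{(b^2-\lambda/4)/\lambda}\) from the axis, so
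\[
\cot^2\delta=\frac{(4b^2-\lambda)(t'-t)^2}{\lambda a^2}.
\]

Substitution gives the following values.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{lll}
\toprule
\text{Triad and pivot}&\text{Angle }\alpha&\text{Angle }\delta\\
\midrule
\text{prism, }y&\tan^2\alpha=\dfrac{4k}{3}&\cot^22\delta=\dfrac{3-k}{4k}\text{ if }\val(1+k)<1;\text{ else }\eqref{eq:omega}\\
\text{prism, }y'&\tan^2\dfrac\alpha2=\dfrac{k}{3(1+k)}&\cot^2\delta=\dfrac{k}{3(1+k)}\\
\text{octahedron, }y&\tan^2\alpha=\dfrac{4(3-k)}{k}&\eqref{eq:omega}\\
\text{octahedron, }y'&\tan^2\dfrac\alpha2=3-k&\cot^2\delta=\dfrac{(3-k)(1-k)^2}{k(1+k)}\\
\bottomrule
\end{array}
\]
All these squared tangents and cotangents are finite and positive. By~\eqref{eq:test}, it suffices to check that adding \(1\) to each gives a number of valuation less than \(1\).

Whenever~\eqref{eq:omega} is used we have \(\val(\kappa)\ge1\), since \(\kappa=1+k\) for the prism and \(\kappa=1/k\) for the octahedron. The numbers \(1\pm\omega\) have sum \(2\) and product \(2-2\kappa\), both of valuation \(1\). Hence each has valuation \(1/2\), and \(\val(1+\cot^2\delta)=1/2\).

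For the prism, where \(\val(k)>-1\), the other numbers to check are
\[
\frac{3+4k}{3},\qquad\frac{3+4k}{3(1+k)},\qquad\frac{3(1+k)}{4k}.
\]
The first has valuation \(0\), and the second has valuation \(-\val(1+k)<1\). The third is needed only when \(\val(1+k)<1\), and then its valuation \(\val(1+k)-\val(k)-2\) is negative. For the octahedron, where \(\val(k)\le-1\), the other numbers are
\[
\frac{3(4-k)}{k},\qquad4-k,\qquad1+\frac{(3-k)(1-k)^2}{k(1+k)}.
\]
Their valuations are \(0\), \(\val(k)\) and \(\val(k)\), respectively.
\end{proof}

\medskip\noindent\textbf{Step 4: excluding the measurable coloring.}
From now on, all triads are of the kind chosen in Lemma~\ref{lem:angles}. Let \(\sigma\) be the coloring of Lemma~\ref{lem:transfer}. Call a point \emph{regular} if one color class has density one there. After changing \(\sigma\) on a null set, we may assume that every regular point has that color.

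\begin{claim}\label{cl:regular}
If three vertices of a copy of \(T\) are regular and have the same color, then the fourth is regular and has the opposite color.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:regular}]
Let \(x_2,x_3,x_4\) be the three vertices, of color \(1\) say. If the conclusion fails, then color \(1\) has positive upper density at the fourth vertex \(x_1\). Consider the random motion \(x\mapsto x_1+t+g(x-x_1)\), where \(t\) is uniform in the ball of radius \(\varepsilon\) and \(g\) is independently uniform in \(U_\varepsilon\). Its law is absolutely continuous with respect to Haar measure. The image of \(x_1\) is uniform in the ball \(B(x_1,\varepsilon)\). Given \(g\), the image of \(x_i\) is uniform in a ball of radius \(\varepsilon\) inside \(B(x_i,(1+d)\varepsilon)\), so for \(i\ge2\) it has color \(1\) with probability \(1-o(1)\). For a suitable small \(\varepsilon\), all four images have color \(1\) with positive probability. This contradicts Lemma~\ref{lem:transfer}.
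\end{proof}

Let \(\mathcal R\) consist of \(p,q,\ell\) and, for each of the two pivots, the distance from the origin to the points of \(\Gamma''\). Consider the Markov kernel that chooses \(R\in\mathcal R\) uniformly and takes a step of length \(R\) in a uniformly random direction. The convolution of two spherical measures is absolutely continuous, and both color classes have positive measure. By Lemma~\ref{lem:falconer}, we can therefore choose the origin so that it is not regular, while almost every point of each \(S_R\), \(R\in\mathcal R\), is regular.

\begin{claim}\label{cl:triad}
In a triad with \(x=0\) whose other five points are regular, the segments \(yy'\) and \(zz'\) are not both monochromatic.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:triad}]
Suppose that they are. They form a copy of \(T\), so their colors differ by Claim~\ref{cl:regular}. One of them therefore has the color of \(x'\). Applying Claim~\ref{cl:regular} again shows that the origin is regular, which is false.
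\end{proof}

We next choose a second boundary point, this time within a sphere. Call \(w\in\bigcup_{R\in\mathcal R}S_R\) \emph{stable}, with \emph{stable color} \(\sigma^*(w)\), if
\[
\Pb_{g\in U_\varepsilon}\bigl(\sigma(gw)=\sigma^*(w)\bigr)\longrightarrow1\qquad(\varepsilon\to0).
\]
The law of \(gw\) is supported on the cap of angular radius \(\varepsilon\) about \(w\). Its density is \(O(\varepsilon^{-2})\), and is bounded below by a positive multiple of \(\varepsilon^{-2}\) on the cap of half that radius. Thus stability means that one color has density one at \(w\) within its sphere. In particular, the unstable points form a Borel null set, and \(\sigma^*\) is Borel.

The sphere \(S_b\) contains a copy of \(T\), since \(d/2<b\). As \(b\in\{p,q\}\), almost every rotation of this copy has four regular vertices, and so is not monochromatic. Both colors therefore have positive area on \(S_b\). By Lemma~\ref{lem:falconer}(i), the set \(Y=S_p\cup S_q\) contains an unstable point.

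Define a Markov kernel on \(Y\) as follows. Given \(w\in Y\), choose a uniformly random triad with \(x=0\) and pivot \(w\), so that \(y=w\) if \(w\in S_p\) and \(y'=w\) if \(w\in S_q\). Then move to a uniformly random point of \(\{y,y',z,z'\}\setminus\{w\}\). One step is an average of uniform measures on three nondegenerate circles about the axis through \(w\). After two steps, of angular lengths \(\theta_1,\theta_2\in(0,\pi)\), the cosine of the angle from \(w\) is
\[
\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2\cos\theta,
\]
with \(\theta\) uniform. This has an absolutely continuous law. The two-step distribution is also invariant under rotation about the axis, so it is absolutely continuous on \(Y\). Lemma~\ref{lem:falconer}(ii) now gives an unstable \(w\in Y\) for which almost every point of the three circles is stable. Fix this \(w\), and let \(\Gamma,\Gamma',\Gamma''\) be the associated circles from Lemma~\ref{lem:angles}.

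\begin{claim}\label{cl:circles}
The function \(\sigma^*\) is almost everywhere constant on \(\Gamma\), and almost everywhere equal to the opposite constant on \(\Gamma'\).
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:circles}]
Consider a triad with \(x=0\) and pivot \(w\), and let \(\bar w\) be the other endpoint of \(yy'\). Suppose that \(\bar w,z,z'\) are stable and that \(\sigma^*(z)=\sigma^*(z')\). Since \(w\) is unstable,
\[
\limsup_{\varepsilon\to0}\Pb_{g\in U_\varepsilon}\bigl(\sigma(gw)=\sigma^*(\bar w)\bigr)>0.
\]
Hence a set of rotations of positive measure makes the images of both \(yy'\) and \(zz'\) monochromatic. Almost every rotation takes the five nonzero points of the triad to regular points, so this contradicts Claim~\ref{cl:triad}. Thus \(\sigma^*(z)=-\sigma^*(z')\) whenever \(\bar w,z,z'\) are stable.

The family of triads under consideration is preserved by rotations about the axis and by reflections in planes containing it. Parametrizing both circles by the angle about the axis, we obtain
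\[
\sigma^*(\Gamma'(\theta-\alpha))=-\sigma^*(\Gamma(\theta))=\sigma^*(\Gamma'(\theta+\alpha))
\]
for almost every \(\theta\). The claim follows because \(2\alpha\) is irrational.
\end{proof}

Revolve the chords \(I,I',J\) of Lemma~\ref{lem:angles} together about the axis. In almost every position, the endpoints of \(I\) have one stable color and those of \(I'\) have the other. Fix such a position. For all but an \(o(1)\) proportion of \(g\in U_\varepsilon\), the segments \(gI\) and \(gI'\) are monochromatic in opposite colors, and all endpoints of \(gI,gI',gJ\) are regular. By Claim~\ref{cl:regular}, the endpoints of \(gJ\) then have different colors.

For \(w_1\in\Gamma''\), let \(w_0,w_2\) be its rotations through \(\mp2\delta\) about the axis. We have shown that, for almost every \(w_1\),
\begin{equation}\label{eq:opposite}
\sigma(gw_0)=-\sigma(gw_1)=\sigma(gw_2)
\end{equation}
holds for all \(g\in U_\varepsilon\) outside a set of Haar measure \(o(\varepsilon^3)\).

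\begin{claim}\label{cl:stable}
Every such point \(w_1\) is stable.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:stable}]
The vectors \(w_0,w_1,w_2\) are linearly independent, since they are distinct points of a circle whose plane misses the origin. By the inverse function theorem, there is a constant \(A\) such that, for small \(\varepsilon\), every \(h\in U_{2\varepsilon}\) factors as \(h=h_0h_1h_2\) with \(h_j\in U_{A\varepsilon}\) and \(h_jw_j=w_j\).

Fix \(h\). For \(g\in U_\varepsilon\), the four rotations \(g,gh_0,gh_0h_1,gh\) lie in \(U_{(3A+1)\varepsilon}\). By invariance of Haar measure, all four satisfy~\eqref{eq:opposite} outside a set of \(g\) of measure \(o(\varepsilon^3)\), uniformly in \(h\). For the remaining \(g\),
\begin{align*}
\sigma(gw_1)&=-\sigma(gw_0)=-\sigma(gh_0w_0)=\sigma(gh_0w_1)\\
&=\sigma(gh_0h_1w_1)=-\sigma(gh_0h_1w_2)=-\sigma(ghw_2)=\sigma(ghw_1).
\end{align*}
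Integrating over \(h\in U_{2\varepsilon}\) shows that independent uniform \(g,g'\in U_\varepsilon\) satisfy \(\sigma(gw_1)=\sigma(g'w_1)\) with probability \(1-o(1)\). The square of the mean of \(\sigma(gw_1)\) over \(U_\varepsilon\) therefore tends to \(1\). This mean is continuous in \(\varepsilon>0\), so it tends either to \(1\) or to \(-1\).
\end{proof}

Thus \(\sigma^*\) is defined almost everywhere on \(\Gamma''\), and~\eqref{eq:opposite} gives
\[
\sigma^*(\Gamma''(\theta+2\delta))=-\sigma^*(\Gamma''(\theta))
\]
for almost every \(\theta\). This measurable function is invariant under the irrational rotation through \(4\delta\), so it is almost everywhere constant. But a constant with value \(\pm1\) cannot equal its negative. This contradiction proves Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

Three is the least dimension in which every two-coloring contains a monochromatic copy of every rectangle. For the lower bound, color the point \((x_1,x_2)\) of the plane by the parity of \(\lfloor x_1\rfloor\), as in~\cite{EGMRSS}. The first coordinates of a unit square, in increasing order, have consecutive gaps at most \(1\) and total range at least \(1\). Their integer parts therefore include two consecutive integers, and the square receives both colors. It would be interesting to determine exactly which aspect ratios can be avoided in the plane. By compactness, Theorem~\ref{thm:main} also gives, for each rectangle, a finite subset of \(\E^3\) in which every two-coloring has a monochromatic copy. Our proof gives no bound on the size of this set.

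We have settled the two-color case of the dimension problem in~\cite{GSX}, but have not determined the optimal canonical dimension. Theorem~\ref{thm:main} shows that any obstruction to \(n_0(T)=3\) must use at least three colors. The next question is whether \(\E^3\overset{3}{\rightarrow}T\) for every rectangle \(T\). Both the majority rule in Lemma~\ref{lem:transfer} and the pigeonhole argument in Claim~\ref{cl:triad} depend on having only two colors. Another natural problem is to decide which other four-point configurations appear monochromatically in every two-coloring of \(\E^3\). General parallelograms already need a different construction, since our triads rely on the right angles of \(T\).

\begin{thebibliography}{99}

\bibitem{Cantwell}
K.~Cantwell. Finite Euclidean Ramsey theory. \emph{J. Combin. Theory Ser. A}, 73:273--285, 1996.

\bibitem{CX}
X.~Cheng and Z.~Xu. Euclidean Gallai-Ramsey for various configurations. arXiv:2305.18218.

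\bibitem{EGMRSS}
P.~Erd\H{o}s, R.~L. Graham, P.~Montgomery, B.~L. Rothschild, J.~Spencer, and E.~G. Straus. Euclidean Ramsey theorems. I. \emph{J. Combin. Theory Ser. A}, 14:341--363, 1973.

\bibitem{Falconer}
K.~J. Falconer. The realization of distances in measurable subsets covering \(\mathbb{R}^n\). \emph{J. Combin. Theory Ser. A}, 31:184--189, 1981.

\bibitem{GG}
W.~Gasarch and A.~Gezalyan. Monochromatic unit squares: exposition and open problems. Manuscript, 2024.

\bibitem{GSX}
G.~Ge, Y.~Shu, and Z.~Xu. All rectangles exhibit canonical Ramsey property. arXiv:2508.02465.

\bibitem{GST}
P.~Geh\'er, A.~Sagdeev, and G.~T\'oth. Canonical theorems in geometric Ramsey theory. arXiv:2404.11454.

\bibitem{HHL}
R.~Hoff, G.~Hu, and Y.~Liu. Euclidean Ramsey theory for lines and finite configurations. arXiv:2611.14131.

\bibitem{KKV}
M.~Koshelev, A.~Kupavskii, and V.~Voronov. Ordinary and measurable colorings of Euclidean three-space. arXiv:2610.18907.

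\bibitem{MOW}
Y.~Mao, K.~Ozeki, and Z.~Wang. Euclidean Gallai-Ramsey theory. arXiv:2209.13247.

\bibitem{OAIclass}
OpenAI. A classification of finite Euclidean Ramsey configurations. Preprint, 2026. \url{https://github.com/openai/math}.

\bibitem{OAI}
OpenAI. The Euclidean plane is not five-colorable. Preprint, 2026. \url{https://github.com/openai/math}.

\bibitem{Sagdeev}
A.~Sagdeev. Ramsey sets are canonically Ramsey. arXiv:2611.20270.

\bibitem{Toth}
G.~T\'oth. A Ramsey-type bound for rectangles. \emph{J. Graph Theory}, 23:53--56, 1996.

\end{thebibliography}

\end{document}
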